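\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\varphi}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\hs}{\mathrm{Hess}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\ps}{\varphi_{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the rigidity of $\varphi$-static perfect fluids]
{On the Rigidity of $\varphi$-Static Perfect Fluid Space-Times:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two principal rigidity theorems of
Branca, Colombo, Mastrolia, Mastropietro and Rigoli on $\p$-static perfect fluid
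space-times: a local warped product splitting of Kobayashi--Obata type, and a
characterization of the hemisphere by a bound on the surface gravity. For the
first, we read the Hessian of the potential function directly off the hypothesis
on the Cotton tensor and then separate variables. For the second, one integration
shows that the potential energy of the field is constant, after which the fluid
and the field play no part in the argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and Main Results}

On a static space-time, Einstein's equations become an overdetermined system for
a Riemannian metric and a lapse function. Two questions about such systems have
received much attention. One, going back to Kobayashi and Obata \cite{KO}, asks
when the metric is locally a warped product. The other, raised by Boucher,
Gibbons and Horowitz \cite{BGH}, asks when a compact solution bounded by a
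horizon is the de Sitter hemisphere. Branca, Colombo, Mastrolia, Mastropietro and
Rigoli \cite{B} have addressed both for a perfect fluid coupled to a nonlinear
field. The purpose of this note is to simplify the proofs of their two answers.

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $m$, with
Ricci tensor $\ric$ and scalar curvature $S$, and all data are smooth up to the
boundary, if there is one. We fix a map $\p:(M,g)\to(N,h)$ with tension field
$\tau(\p)$, a function $U:N\to\mathbb R$ and a constant $\alpha\ne0$, and we write
\[
\ric^\p=\ric-\alpha\p^*h,\qquad S^\p=S-\alpha|d\p|^2 .
\]
Following \cite{B}, we call $(M,g)$ a \emph{$\p$-static perfect fluid space-time}
($\p$-SPFST) if there are functions $u,\mu,p$ on $M$ with $u>0$ on
$\mathrm{int}(M)$, $u=0$ on $\partial M$, and
\begin{equation}\label{sys}
\begin{cases}
i)\ \ \hs(u)=u\left\{\ric^\p-\frac1{m-1}\left(\frac12S^\p-p+U(\p)\right)g\right\},\\[2pt]
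ii)\ \ \Delta u=\frac{u}{m-1}\left[mp-mU(\p)+\frac{m-2}2S^\p\right],\\[2pt]
iii)\ \ u\tau(\p)+d\p(\nabla u)=\frac u\alpha(\nabla U)(\p),\\[2pt]
iv)\ \ \mu+U(\p)=\frac12S^\p,\\[2pt]
v)\ \ (\mu+p)\nabla u=-u\nabla p .
\end{cases}
\end{equation}
In the interior, $f=-\log u$ solves the case $\eta=1$ of
\begin{equation}\label{sysf}
\begin{cases}
i)\ \ \ric^\p+\hs(f)-\eta\,df\otimes df=\lambda g,\\[2pt]
ii)\ \ \tau(\p)=d\p(\nabla f)+\frac1\alpha(\nabla U)(\p),
\end{cases}
\end{equation}
where $\eta\in\mathbb R$ and $\lambda\in C^\infty(M)$.

The first result is \cite[Theorem 1.4]{B}. The tensors in \eqref{cot} are
recalled in Section \ref{prel}.

\begin{theorem}\label{KO}
Let $m\ge3$ and $\partial M=\emptyset$, and let $f$ solve \eqref{sysf} with
$\eta\ne-\frac1{m-2}$. Assume that $\tau(\p)=\frac1\alpha(\nabla U)(\p)$ and that
the $\p$-Cotton tensor $\tilde C^\p$ of the metric
$\tilde g=e^{-\frac{2}{m-2}f}g$ satisfies
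\begin{equation}\label{cot}
2(m-1)\tilde C^\p=-\diver_1\big(U(\p)\,g\KN g\big).
\end{equation}
Let $\Sigma$ be a connected component of a regular level set of $f$, with induced
metric $g_\Sigma$, and put $\ps=\p|_\Sigma$. Then
$g=dr^2+\rho(r)^2g_\Sigma$ near each point of $\Sigma$. The functions $U(\p)$ and
$S^{\ps}$ are constant on $\Sigma$, and
\begin{equation}\label{fibre}
\ric^{\ps}=\frac{S^{\ps}}{m-1}\,g_\Sigma,\qquad h\big(\tau(\ps),d\ps\big)=0 .
\end{equation}
\end{theorem}

The second result is \cite[Theorem 6.3]{B}. The case in which $q$ is constant is
Theorem 1.14 there.

\begin{theorem}\label{hemi}
Let $(M,g)$ be a compact $\p$-SPFST with $m\ge2$, $\partial M\ne\emptyset$ and
$\alpha>0$, and set $q=(m-2)\mu+mp$. Assume that
\begin{itemize}
\item[a)] $U$ is weakly convex, that is, $\hs(U)\ge0$;
\item[b)] $\mu+p\ge0$;
\item[c)] $\Delta q-(2m-3)\,g(\nabla\log u,\nabla q)\le0$ on $\mathrm{int}(M)$;
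\item[d)] $m(m-1)\max_{\partial M}|\nabla u|^2\le\max_M\big\{(2U(\p)-q)u^2\big\}$.
\end{itemize}
Then $\p,\mu,p$ and $S$ are constant, with $\mu=-p$ and $S=2\mu+2U(\p)>0$, and
$(M,g)$ is isometric to the closed hemisphere of sectional curvature
$\frac{S}{m(m-1)}$.
\end{theorem}

\begin{rem}
In \cite{B} the boundary is assumed connected, and $|\nabla u|$ is then constant
on it, so d) is the bound used there. We do not need connectedness of
$\partial M$. The factor $u^2$ in d) appears in \cite[Theorem 6.3]{B} but is
missing from \cite[Theorem 1.14]{B}. It is necessary, because \eqref{sys} is
invariant under rescaling of $u$.
\end{rem}

\begin{rem}
The conclusion in \cite{B} also lists $\mu>0$, which cannot hold for every $U$.
Indeed, the system and the hypotheses are unchanged when $(U,\mu,p)$ is replaced
by $(U+c,\mu-c,p+c)$, $c\in\mathbb R$, and the hemisphere satisfies them. The
correct assertion is $\mu+U(\p)>0$. It gives $\mu>0$ whenever $U(\p)\le0$, in
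particular for $U\equiv0$.
\end{rem}

\begin{rem}
In Theorem \ref{KO}, constancy has to be understood on each component of the
level set; see the example in Remark \ref{example}. This is also what the
argument in \cite{B} gives, although the restatement \cite[Theorem 4.15]{B} has
``on $M$'' in place of ``on $\Sigma$'' for $U(\p)$.
\end{rem}

\subsection{Some Remarks on Earlier Proofs}

We know of no proofs of the two theorems, in this generality, other than those
in \cite{B}.

The proof of Theorem \ref{KO} in \cite{B} follows the method of Cao and Chen
\cite{CC}. It introduces a $3$-tensor $\overline D^\p$, proves an integrability
condition relating it to the $\p$-Cotton and $\p$-Weyl tensors, computes its norm
on the level sets, and then determines the $\p$-Cotton tensor of $g$ component by
component. A variant for Cotton gravity is in \cite{CMR}. The closest precedent
for our argument is Catino's treatment \cite{C} of the case without $\p$ and $U$;
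see \cite{H} for another recent proof in that case. From \cite{C} we take the
observation that the Schouten tensor of $\tilde g$ is a combination of $\tilde g$
and $df\otimes df$. Catino continues with Derdzi\'nski's theory of Codazzi tensors
and with the description of warped products having harmonic Weyl tensor. We need
neither. Two substitutions in \eqref{cot} give $\hs(f)$, and the geometry of
$\Sigma$ comes from \eqref{sysf} by separation of variables.

For Theorem \ref{hemi} we apply the maximum principle to the same function as
\cite{B}. The idea is that of Borghini and Mazzieri \cite{BM} in the vacuum case,
and the underlying identity goes back to Shen \cite{S}; a related divergence
inequality for arbitrary functions is in \cite{LMN}. The simplification lies in
three changes.
\begin{itemize}
\item We prove at the outset that $U(\p)$ is constant. The device is Bekenstein's
no-hair integration \cite{Be}, used for convex potentials and cosmological
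horizons in \cite{TMN,BL}. All the terms in $\nabla U$ and $\hs(U)$ in the long
computation of \cite[Proposition 6.1]{B} disappear, and what is left is Bochner's
formula.
\item We use the maximum principle once, at an interior point. No exhaustion of
$M$ and no information on the geometry of $\partial M$ are required.
\item We identify the metric first and the matter afterwards. A single trace then
gives both $\mu+p=0$ and $d\p=0$. This replaces the study of the critical set of
$u$, the use of \eqref{sys} v), and the passage through harmonic-Einstein metrics.
\end{itemize}
No result of \cite{B} is used in the proofs. We rely only on the textbook facts
listed in the next section.

\section{Preliminaries}\label{prel}

\subsection{$\p$-Curvatures}
The $\p$-Schouten and $\p$-Cotton tensors of a metric $g$ are
\[
A^\p=\ric^\p-\frac{S^\p}{2(m-1)}g,\qquad
C^\p(X,Y,Z)=(\nabla_ZA^\p)(X,Y)-(\nabla_YA^\p)(X,Z).
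\]
In an orthonormal frame, $(\diver_1T)_{jkt}=T_{ijkt,i}$ and
$(g\KN g)_{ijkt}=2(\delta_{ik}\delta_{jt}-\delta_{it}\delta_{jk})$. Thus
\eqref{cot} says that, with $w=U(\p)$,
\begin{equation}\label{cot2}
(m-1)\tilde C^\p(X,Y,Z)=dw(Z)\,g(X,Y)-dw(Y)\,g(X,Z).
\end{equation}
From $\diver\ric=\frac12dS$ and
$\diver(\p^*h)=h(\tau(\p),d\p)+\frac12d|d\p|^2$ we get
\begin{equation}\label{schur}
\diver\ric^\p=\tfrac12dS^\p-\alpha\,h(\tau(\p),d\p).
\end{equation}

\subsection{Standard Formulas}
The following can be found in \cite{Besse}. Every function $v$ satisfies
\begin{align}
\diver\hs(v)&=d\Delta v+\ric(\nabla v,\cdot),\label{ricci}\\
\tfrac12\Delta|\nabla v|^2&=|\hs(v)|^2+g(\nabla v,\nabla\Delta v)
+\ric(\nabla v,\nabla v).\label{bochner}
\end{align}
For $\tilde g=e^{-\frac2{m-2}f}g$ we have
\begin{align}
\widetilde{\ric}&=\ric+\hs(f)+\tfrac1{m-2}df\otimes df
+\tfrac1{m-2}\big(\Delta f-|\nabla f|^2\big)g,\label{confric}\\
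\widetilde{\hs}(f)&=\hs(f)+\tfrac2{m-2}df\otimes df
-\tfrac1{m-2}|\nabla f|^2g.\label{confhess}
\end{align}
For $g=dr^2+\rho(r)^2g_\Sigma$ and $f=f(r)$ we have
\begin{equation}\label{warp}
\begin{aligned}
\ric&=-(m-1)\frac{\rho''}\rho\,dr^2+\ric_\Sigma
-\big(\rho\rho''+(m-2)\rho'^2\big)g_\Sigma,\\
\hs(f)&=f''dr^2+f'\rho\rho'\,g_\Sigma .
\end{aligned}
\end{equation}
Finally, we recall the strong maximum principle \cite[Theorem 3.5]{GT}: if $X$ is
a smooth vector field on a connected manifold without boundary, then a smooth
function $v$ which satisfies $\Delta v+X(v)\ge0$ and attains its maximum is
constant.

\section{Elementary Consequences of System \eqref{sys}}

Here we record all that the proof of Theorem \ref{hemi} takes from the field
equations. With $q=(m-2)\mu+mp$, define
\begin{equation}\label{defs}
\Lambda=\frac{2U(\p)-q}{m(m-1)},\qquad E=u\,\ric-\hs(u)+(\Delta u)\,g .
\end{equation}

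\begin{proposition}\label{reduce}
On a $\p$-SPFST,
\begin{equation}\label{red}
\Delta u=-m\Lambda u,\qquad E=u\big[(\mu+p)g+\alpha\p^*h\big].
\end{equation}
\end{proposition}

\begin{proof}
Eliminating $S^\p$ from \eqref{sys} ii) and i) by means of iv), we find
\[
\Delta u=\frac{q-2U(\p)}{m-1}\,u,\qquad
u\,\ric^\p-\hs(u)=\frac{\mu-p+2U(\p)}{m-1}\,u\,g .
\]
The first of these is the first equation in \eqref{red}. Multiply it by $g$, add
the second, and use $q+\mu-p=(m-1)(\mu+p)$.
\end{proof}

\begin{proposition}\label{nohair}
On a compact $\p$-SPFST with $\alpha>0$ and $U$ weakly convex, $U(\p)$ is constant.
\end{proposition}

\begin{proof}
Let $w=U(\p)$. By the chain rule and \eqref{sys} iii),
\begin{align*}
\diver(u\nabla w)
&=u\,\mathrm{tr}\,\hs(U)(d\p,d\p)+h\big((\nabla U)(\p),\,u\tau(\p)+d\p(\nabla u)\big)\\
&\ge\frac u\alpha\,|(\nabla U)(\p)|^2 .
\end{align*}
The left-hand side has integral zero, since $u$ vanishes on $\partial M$. Hence
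$(\nabla U)(\p)=0$ on $\mathrm{int}(M)$, and $dw=0$.
\end{proof}

\section{The Splitting Theorem of Kobayashi--Obata Type}

In this section $m\ge3$, and a vector $Z$ is called \emph{tangential} if
$df(Z)=0$.

\subsection{The Hessian and the Level Sets of $f$}

\begin{lemma}\label{hess}
Assume \eqref{sysf} i), with $\eta\ne-\frac1{m-2}$, and \eqref{cot}. Then there is
a smooth function $a$ on $\{\nabla f\ne0\}$ such that
\begin{equation}\label{umb}
\hs(f)(\cdot,Z)=a\,g(\cdot,Z)\qquad\text{for every tangential }Z .
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\eta+\frac1{m-2}\ne0$ and $B=\widetilde{\hs}(f)$. By \eqref{confric} and
\eqref{sysf} i), the $\p$-Schouten tensor of $\tilde g$ is
$c\,df\otimes df+\psi\tilde g$ for some function $\psi$. Differentiating it with
the connection of $\tilde g$ gives
\[
\tilde C^\p(X,Y,Z)=c\big[B(X,Z)df(Y)-B(X,Y)df(Z)\big]
+d\psi(Z)\tilde g(X,Y)-d\psi(Y)\tilde g(X,Z).
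\]
Comparing with \eqref{cot2}, we obtain a smooth $1$-form $\theta$ such that
\begin{equation}\label{key}
B(X,Z)\,df(Y)-B(X,Y)\,df(Z)=\theta(Z)\,g(X,Y)-\theta(Y)\,g(X,Z).
\end{equation}
Fix a tangential $Z$ at a point where $\nabla f\neq0$. Since $m\ge3$, there is a
tangential unit vector orthogonal to $Z$. Taking both $X$ and $Y$ equal to it
gives $\theta(Z)=0$. Taking instead $Y=\nabla f/|\nabla f|^2$ and $X$ arbitrary
now gives $B(X,Z)=-\theta(Y)g(X,Z)$. By \eqref{confhess}, this is \eqref{umb} with
$a=\frac1{m-2}|\nabla f|^2-\theta(Y)$.
\end{proof}

The passage from \eqref{umb} to a warped product is a classical argument, which
we include.

\begin{lemma}\label{split}
Let $\Sigma$ be a component of a regular level set of $f$. Suppose that, near
$\Sigma$, \eqref{umb} holds and $\ric(\nabla f,Z)=0$ for every tangential $Z$.
Then each point of $\Sigma$ has a neighbourhood $I\times V$, with $I\ni0$ an
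interval and $V=\{0\}\times V$ open in $\Sigma$, on which
$g=dr^2+\rho(r)^2g_\Sigma$ and $f=f(r)$.
\end{lemma}

\begin{proof}
The flow of $\nabla f/|\nabla f|^2$ identifies a neighbourhood of the point with
the product of an interval and a connected open set $V\subset\Sigma$, in such a
way that $f$ is the first coordinate and the factors are orthogonal. For
tangential $Z$, \eqref{umb} gives $Z|\nabla f|^2=2a\,g(\nabla f,Z)=0$, so
$|\nabla f|$ is a function of $f$. We can therefore pass to the coordinate $r$
defined by $dr=df/|\nabla f|$ and $r=0$ on $V$. Then $g=dr^2+g_r$ and $f=f(r)$.

Since $|\nabla r|=1$, we have $\hs(r)(\nabla r,\cdot)=0$, and \eqref{umb} becomes
\[
\hs(r)=k\,(g-dr^2),\qquad k=a/|\nabla f| .
\]
Evaluating \eqref{ricci}, with $v=r$, on a tangential $Z$ yields
$Z(k)=(m-1)Z(k)$. Hence $k=k(r)$. Finally $\partial_rg_r=2\,\hs(r)=2k\,g_r$, so
that $g_r=\rho^2g_\Sigma$ with $\rho(r)=\exp\int_0^rk$.
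\end{proof}

\subsection{Proof of Theorem \ref{KO}}

\begin{proof}
\textbf{Step 1} (the metric). The assumption on $\tau(\p)$ and \eqref{sysf} ii)
give $d\p(\nabla f)=0$. Hence, by \eqref{sysf} i) and Lemma \ref{hess},
\[
\ric(\nabla f,Z)=\ric^\p(\nabla f,Z)=-\hs(f)(\nabla f,Z)=0
\]
for tangential $Z$ at regular points of $f$. Lemma \ref{split} provides the warped
product $I\times V$. On it, $\p$ does not depend on $r$.

\textbf{Step 2} (the fibre). We insert \eqref{warp} into \eqref{sysf} i). The
radial and tangential components are
\begin{align}
\lambda&=-(m-1)\rho''/\rho+f''-\eta f'^2,\label{rad}\\
\ric^{\ps}&=\big[\lambda\rho^2-f'\rho\rho'+\rho\rho''+(m-2)\rho'^2\big]g_\Sigma .
\label{tan}
\end{align}
By \eqref{rad}, $\lambda$ depends on $r$ alone. Setting $r=0$ in \eqref{tan}, we
see that $\ric^{\ps}$ is a constant multiple of $g_\Sigma$ on $V$. This proves the
first equation in \eqref{fibre} and shows that $dS^{\ps}=0$. Identity
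\eqref{schur} on $\Sigma$ then gives the second equation in \eqref{fibre}. As $\p$
is independent of $r$,
\begin{equation}\label{tension}
(\nabla U)(\p)=\alpha\,\tau(\p)=\alpha\rho^{-2}\tau(\ps),
\end{equation}
whence $d(U(\ps))=\alpha\rho^{-2}h(\tau(\ps),d\ps)=0$. Thus $S^{\ps}$ and $U(\p)$
are locally constant on $\Sigma$, which is connected.
\end{proof}

\begin{rem}
The left-hand side of \eqref{tension} does not depend on $r$. So, unless $\rho$
is constant, $\tau(\ps)=0$ on $V$, and the fibre is harmonic-Einstein in the
sense of \cite{B}.
\end{rem}

\begin{rem}
The condition $\overline D^\p\equiv0$ of \cite{B}, written in terms of $\hs(f)$, is
an identity of the form \eqref{key} with $B=\hs(f)$. The same proof therefore
gives the splitting in \cite[Theorem 4.14]{B}, on which the other splitting
results of that paper depend.
\end{rem}

\begin{rem}\label{example}
On $\mathbb R\times\mathbb S^{m-1}$ take $\rho=e^r$,
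$f=\frac{m-2}6(e^{-2r}+2e^r)$, $\eta=0$, $U\equiv0$ and $\p$ constant, and define
$\lambda$ by \eqref{rad}. Then \eqref{tan} holds, and so does \eqref{cot}, because
$g$ is conformally flat. Every nonempty regular level set of $f$ consists of two
round spheres of different radii. Its scalar curvature is thus constant only on
each component.
\end{rem}

\section{The Characterization of the Hemisphere}

In this section $M$ is compact with nonempty boundary, $m\ge2$, and $u,\Lambda$
are any smooth functions such that
\begin{equation}\label{eigen}
\Delta u=-m\Lambda u,\qquad u>0\ \text{ on }\mathrm{int}(M),\qquad
u=0\ \text{ on }\partial M .
\end{equation}
The tensor $E$ is defined by \eqref{defs}. We first prove a purely Riemannian
statement, Proposition \ref{riem}, in which neither the fluid nor the field
appears.

\subsection{A Riemannian Rigidity Result}

\begin{lemma}\label{shen}
Let $P=|\nabla u|^2+\Lambda u^2$ and $Lv=\Delta v-g(\nabla\log u,\nabla v)$. On
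$\mathrm{int}(M)$,
\begin{equation}\label{LP}
\begin{aligned}
LP={}&2\,|\hs(u)+\Lambda ug|^2+\frac2u\,E(\nabla u,\nabla u)\\
&+u^2\big[\Delta\Lambda-(2m-3)\,g(\nabla\log u,\nabla\Lambda)\big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $\ric-u^{-1}\hs(u)=u^{-1}E+m\Lambda g$, so \eqref{bochner} gives
\begin{align*}
L|\nabla u|^2
&=2|\hs(u)|^2+2g(\nabla u,\nabla\Delta u)
+2\big(\ric-u^{-1}\hs(u)\big)(\nabla u,\nabla u)\\
&=2|\hs(u)|^2+2u^{-1}E(\nabla u,\nabla u)-2mu\,g(\nabla u,\nabla\Lambda).
\end{align*}
Since $L(u^2)=2u\Delta u=-2m\Lambda u^2$, the product rule gives
\[
L(\Lambda u^2)=-2m\Lambda^2u^2+u^2\Delta\Lambda+3u\,g(\nabla u,\nabla\Lambda).
\]
Add the two equations, and note that
$|\hs(u)|^2-m\Lambda^2u^2=|\hs(u)+\Lambda ug|^2$.
\end{proof}

The next lemma is a form of Obata's theorem \cite{O} for manifolds with boundary,
due to Reilly \cite{R}. We give the proof so that the argument is complete.

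\begin{lemma}\label{obata}
If $\Lambda$ is a positive constant and $\hs(u)=-\Lambda ug$, then $(M,g)$ is
isometric to the closed hemisphere of sectional curvature $\Lambda$.
\end{lemma}

\begin{proof}
Rescale $g$ and $u$ so that $\Lambda=1$ and $\max u=u(o)=1$. The function
$|\nabla u|^2+u^2$ has zero differential, so it equals $1$. Hence, on $\{u<1\}$,
the function $r=\arccos u$ satisfies $|\nabla r|=1$ and
$\hs(r)=\cot r\,(g-dr^2)$.

Along a unit speed geodesic $\gamma$ issuing from $o$ we have
$u(\gamma(t))=\cos t$. Thus $\gamma$ first meets $\partial M$ at $t=\pi/2$, and
$r(\gamma(t))=t$, which forces $\gamma'=\nabla r$ for $t>0$. By uniqueness of
integral curves, $\exp_o$ is injective on the closed ball of radius $\pi/2$. In
polar coordinates $\exp_o^*g=dt^2+g_t$, where $\partial_tg_t=2\cot t\;g_t$ and
$t^{-2}g_t\to g_{\mathbb S^{m-1}}$ as $t\to0$. Therefore
$g_t=\sin^2t\;g_{\mathbb S^{m-1}}$. So $\exp_o$ embeds the closed hemisphere
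isometrically in $M$, sending boundary to boundary. Its image is open and closed,
hence equal to $M$.
\end{proof}

\begin{proposition}\label{riem}
In addition to \eqref{eigen}, assume that $E\ge0$, that
\[
\Delta\Lambda-(2m-3)\,g(\nabla\log u,\nabla\Lambda)\ge0\quad\text{on }\mathrm{int}(M),
\]
and that $\max_{\partial M}|\nabla u|^2\le K:=\max_M\Lambda u^2$. Then $\Lambda$
is a positive constant, $(M,g)$ is isometric to the closed hemisphere of
sectional curvature $\Lambda$, and $E\equiv0$.
\end{proposition}

\begin{proof}
Since $m\int_M\Lambda u^2=\int_M|\nabla u|^2>0$, we have $K>0$, and so
$\Lambda u^2$ takes the value $K$ at an interior point. There $P\ge K$, whereas
$P=|\nabla u|^2\le K$ on $\partial M$. Consequently the maximum of $P$ over $M$ is
attained in the interior. The three terms on the right of \eqref{LP} are
nonnegative, so $P$ is constant by the strong maximum principle, and each of them
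vanishes. In particular $\hs(u)=-\Lambda ug$, and then
\[
0=dP=2\,\hs(u)(\nabla u,\cdot)+2\Lambda u\,du+u^2d\Lambda=u^2d\Lambda .
\]
Thus $\Lambda$ is constant, and it is positive because $K>0$. Lemma \ref{obata}
identifies $(M,g)$. It follows that $\ric=(m-1)\Lambda g$, and
$E=[(m-1)+1-m]\Lambda ug=0$.
\end{proof}

\subsection{Proof of Theorem \ref{hemi}}

\begin{proof}
Define $\Lambda$ by \eqref{defs}. Proposition \ref{reduce} gives \eqref{eigen}
and, by b) and $\alpha>0$, also $E\ge0$. By Proposition \ref{nohair},
$m(m-1)\Lambda$ differs from $-q$ by a constant. Hence c) and d) are the two
remaining hypotheses of Proposition \ref{riem}. We conclude that $(M,g)$ is a
hemisphere, that $S=m(m-1)\Lambda$ is a positive constant, and that $E\equiv0$.
Taking the trace of the second equation in \eqref{red}, we get
\[
m(\mu+p)+\alpha|d\p|^2=0 .
\]
Both summands are nonnegative, so $\mu=-p$ and $\p$ is constant. Finally,
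\eqref{sys} iv) reads $S=2\mu+2U(\p)$, which shows that $\mu$ and $p$ are
constant.
\end{proof}

\end{document}
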